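\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\def\TT{\mathcal{T}}

\begin{document}

\title{Chords of longest cycles in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every longest cycle in a $3$-connected graph with minimum degree $\delta\ge 11$ and maximum degree at most $\delta^2/11$ has a chord; in particular, Thomassen's chord conjecture from 1976 holds for $d$-regular graphs with $d\ge 11$. We also show that, with no restriction on the maximum degree, a chordless longest cycle in a $3$-connected graph of minimum degree at least $4$ must leave behind a set $S$ of isolated vertices with fewer than $3|S|$ neighbours. Both results rest on a parity theorem for cycles whose complement is a rooted forest.
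\end{abstract}

\maketitle

\section{Introduction}
A \emph{chord} of a cycle $C$ is an edge that joins two vertices of $C$ but is not an edge of $C$. Suppose that every vertex of a cycle is incident with some further edge. What other long cycles must the graph contain? When all the further edges are chords, this is the problem behind Sheehan's conjecture~\cite{sheehan} on second Hamiltonian cycles, and Gir\~ao, Kittipassorn and Narayanan~\cite{gkn} showed that there is always another cycle that is almost as long. When none of the further edges is a chord, one expects to find a strictly longer cycle.

Our main result confirms this expectation for graphs whose degrees are neither too small nor too spread out.

\begin{theorem}\label{main}
If $G$ is a $3$-connected graph with minimum degree $\delta\ge 11$ and maximum degree at most $\delta^2/11$, then every longest cycle of $G$ has a chord. In particular, this holds for every $3$-connected $d$-regular graph with $d\ge 11$.
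\end{theorem}

The context for Theorem~\ref{main} is the following conjecture, made by Thomassen in 1976; see~\cite{thom97}.

\begin{conjecture}\label{chord}
Every longest cycle in a $3$-connected graph has a chord.
\end{conjecture}

Thomassen~\cite{thom97} proved Conjecture~\ref{chord} for cubic graphs by combining the lollipop argument of Thomason~\cite{thomason} with the cycle-plus-triangles theorem of Fleischner and Stiebitz~\cite{fs}. He later showed~\cite{thom18} that \emph{some} longest cycle has a chord in every $3$-connected graph of minimum degree at least $4$. The conjecture is also known for planar graphs of minimum degree at least $4$~\cite{zhang} and for $K_{3,3}$-minor-free graphs~\cite{birmele}; see~\cite{wuzhang,zhan} for recent work and stronger conjectures.

Cubic graphs are special because each vertex of a chordless cycle $C$ has exactly one neighbour off $C$, so the components of $G-V(C)$ attach to disjoint parts of $C$. For larger degrees these parts overlap, and a component may have just three neighbours on $C$ however large the degrees are. Our second result shows that, once the minimum degree is at least $4$, only the overlaps among single-vertex components matter.

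\begin{theorem}\label{isolated}
Let $C$ be a longest cycle in a $3$-connected graph $G$ with minimum degree at least $4$. If every set $S$ of isolated vertices of $G-V(C)$ has at least $3|S|$ neighbours in $G$, then $C$ has a chord. In particular, $C$ has a chord whenever $G-V(C)$ has no isolated vertices.
\end{theorem}

These results fall short of Conjecture~\ref{chord}, and they do not bear directly on Sheehan's conjecture. Theorem~\ref{main} leaves open the regular graphs of degrees $4$ to $10$.

Our starting point is Thomassen's proof for cubic graphs, which needs a set that is independent along the cycle and dominates, through the components, its own neighbours on the cycle. The new ingredient is a parity theorem, Lemma~\ref{forest}, which lets us begin with an independent set that fails to dominate many vertices. It produces either a longer cycle or a subset to which Thomassen's argument applies.

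The paper is organised as follows. Section~\ref{s:pre} sets up notation and gathers the known tools. We prove the parity theorem and both of our results in Section~\ref{s:proof}, and close with some open problems in Section~\ref{s:conc}.

\section{Preliminaries}\label{s:pre}
All graphs are finite and simple. We write $|C|$ for the length of a cycle $C$, and call a vertex \emph{odd} or \emph{even} according to the parity of its degree.

Let $C$ be a chordless longest cycle in a $3$-connected graph $G$. By a \emph{component} we mean a component of $G-V(C)$, and we call it \emph{trivial} if it is a single vertex. The \emph{attachments} of a component $Q$ are its neighbours on $C$, and we write $A(Q)$ for the set of them. Since $C$ is longest, no two attachments of $Q$ are consecutive on $C$. Hence $A(Q)$ separates $Q$ from the rest of $C$, and $|A(Q)|\ge 3$. Since $C$ is chordless, every $v\in V(C)$ has exactly $\deg(v)-2\ge 1$ neighbours off $C$.

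A set $X\subset V(C)$ is \emph{independent} if it contains no two consecutive vertices of $C$, and $N_C(X)$ denotes the set of vertices adjacent to $X$ along $C$. A \emph{path through $Q$} joins two distinct attachments of $Q$ and has at least one inner vertex, all its inner vertices being in $Q$. Any two attachments of $Q$ are joined by such a path.

We need two published results. The first is an extension of Thomason's theorem due to Cameron and Thomassen~\cite{ct}.

\begin{proposition}\label{ct}
In a graph with at least one odd vertex, every edge lies in an even number of cycles that contain all the odd vertices. \qed
\end{proposition}

The second is the theorem of Fleischner and Stiebitz~\cite{fs}: if the vertex set of a cycle is partitioned into triples, then the cycle has a proper $3$-colouring in which every triple receives all three colours. Suppressing the vertices that lie in no triple and taking a colour class, we obtain the following.

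\begin{proposition}\label{fs}
For any family of pairwise disjoint triples of vertices of a cycle, some independent set meets every triple in the family. \qed
\end{proposition}

\section{Proofs of the main results}\label{s:proof}
We begin with the parity theorem. Given a graph $H$ and a set $U\subset V(H)$, call a cycle $D$ of $H$ \emph{$U$-good} if $U\subset V(D)$ and the spanning subgraph $H-E(D)$ is a forest, each tree of which contains exactly one vertex of $V(D)\setminus U$.

\begin{lemma}\label{forest}
If $U$ is a nonempty set of vertices of a graph $H$ with $|E(H)|=|V(H)|+|U|$, then every edge of $H$ lies in an even number of $U$-good cycles.
\end{lemma}
\begin{proof}
Fix an edge $e$. We count the pairs $(F,D)$ in which $F$ is a spanning subgraph of $H$ with every vertex of $U$ odd, and $D$ is a cycle of $F$ containing $e$ and all the odd vertices of $F$. By Proposition~\ref{ct}, each $F$ occurs in an even number of pairs, so the number of pairs is even.

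Now fix a cycle $D$ of $H$ containing $e$ and $U$, and put $Z=V(D)\setminus U$. The pairs containing $D$ correspond to the sets $J\subset E(H)\setminus E(D)$ that have odd degree at each vertex of $U$ and even degree at each vertex outside $D$. This is a linear system over $\mathbb{F}_2$ with $|V(H)|-|Z|$ equations, and the number of unknowns is
\[
|E(H)|-|D|=|V(H)|+|U|-(|U|+|Z|)=|V(H)|-|Z|.
\]
The system is therefore square. It has exactly one solution if it is nonsingular, and an even number of solutions otherwise.

The kernel consists of those $J$ whose odd vertices all lie in $Z$. It is trivial precisely when $H-E(D)$ contains no cycle and no path between two vertices of $Z$. A spanning forest with $|V(H)|-|Z|$ edges has $|Z|$ trees, so this happens precisely when $D$ is $U$-good. Thus $D$ occurs in an odd number of pairs if and only if it is $U$-good, and the lemma follows.
\end{proof}

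For the rest of this section, $C$ is a chordless longest cycle in a $3$-connected graph $G$. The next lemma is essentially Thomassen's argument from~\cite{thom97}; we include a proof since we need it for sets that dominate only their own neighbours.

\begin{lemma}\label{closed}
There is no nonempty independent set $X\subset V(C)$ such that every vertex of $N_C(X)$ is an attachment of a component that has an attachment in $X$.
\end{lemma}
\begin{proof}
Suppose that $X$ is a minimal such set. For each component $Q$ with an attachment in $X$, fix one such attachment $x(Q)$. For each $y\in N_C(X)$, fix a component $Q(y)$ attached to both $y$ and $X$. Let $x_0y_0$ be an edge of $C$ with $x_0\in X$. Form a graph $H$ from $C$ by adding a \emph{new edge} from $y$ to $x(Q(y))$ for each $y\in N_C(X)\setminus\{y_0\}$. No new edge is an edge of $C$, as attachments of a component are not consecutive. Every vertex of $N_C(X)\setminus\{y_0\}$ thus has degree $3$ in $H$.

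By Proposition~\ref{ct}, $H$ has a cycle $D\ne C$ containing $x_0y_0$ and all of $N_C(X)$. We claim that $D$ is Hamiltonian in $H$. Indeed, $H-X$ consists of $|X|$ paths, whose ends all lie on $D$, while $D-X$ consists of at most $|X\cap V(D)|$ paths. Hence $D$ contains $X$ and meets each path of $H-X$ in a single subpath, which contains both ends and so is the whole path.

We now turn $D$ into a cycle of $G$. The new edges arising from a component $Q$ all meet $x(Q)$, so at most two of them lie on $D$. If there is exactly one, replace it by a path through $Q$, which increases the length. If there are two, forming a path $y\,x(Q)\,y'$, replace this by a path from $y$ to $y'$ through $Q$, which does not decrease the length. Since $C$ is longest, the first case never occurs.

Let $X'$ be the set of vertices of $X$ that meet a new edge of $D$. We have just seen that both edges of $D$ at each vertex of $X'$ are new, so $\emptyset\ne X'\subset X\setminus\{x_0\}$. Each $y\in N_C(X')$ has lost an edge of $C$ and must use its new edge, whence $x(Q(y))\in X'$. This contradicts the minimality of $X$.
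\end{proof}

Call a vertex $v\in V(C)$ \emph{bare} if at most one of its neighbours lies in a nontrivial component. Let $B(v)$ be the union of the sets $A(Q)$ that contain $v$, noting that $v\in B(v)$. A family $\TT$ of triples \emph{serves} $v$ if $B(v)$ contains a member of $\TT$. Both theorems follow from the next lemma, whose point is that it asks for nothing at most of the vertices that are not bare.

\begin{lemma}\label{key}
No family of pairwise disjoint triples of vertices of $C$ serves every bare vertex and every vertex of its own triples.
\end{lemma}
\begin{proof}
Suppose that $\TT$ is such a family, possibly empty. If some component has three unserved attachments, then they lie in no member of $\TT$, and we may add them to $\TT$ as a new triple. The enlarged family serves all the attachments of this component, so the hypothesis is preserved. We may therefore assume that each component has at most two unserved attachments. In particular, $\TT$ is nonempty.

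By Proposition~\ref{fs}, there is an independent set $T$ meeting every member of $\TT$. Say that a component is \emph{hit} if it has an attachment in $T$, and that a vertex of $C$ is \emph{covered} if it is an attachment of a hit component. Every served vertex and every vertex of $T$ is covered. Consequently,
\begin{enumerate}
\item no uncovered vertex is bare, and
\item each component has at most two uncovered attachments, and so has at least one covered attachment.
\end{enumerate}

We first attach the uncovered vertices to components in such a way that any use of these components will be profitable.

\begin{claim}\label{attach}
We can choose a component $p(v)$ adjacent to each uncovered vertex $v$, and a covered attachment $p(Q)$ of each chosen component $Q$, so that any two vertices of the set $\{p(Q)\}\cup\{v:p(v)=Q\}$ are joined by a path through $Q$ with at least two inner vertices.
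\end{claim}
\begin{proof}
Call an uncovered vertex $v$ \emph{strong} if it has two neighbours in one component, and in this case let $p(v)$ be such a component. Then $v$ is joined to every other attachment of $p(v)$ by a path through $p(v)$ with at least two inner vertices.

By (1), each remaining uncovered vertex is adjacent to at least two nontrivial components. By (2) and Hall's theorem, we may assign distinct nontrivial components $p(v)$ to these vertices. Let $Q=p(v)$ for one of them, let $x$ be the unique neighbour of $v$ in $Q$, and let $Q'$ be the vertex set of a connected component of $Q-x$. The neighbourhood of $Q'$ lies in $\{x\}\cup A(Q)$ and separates $Q'$ from $v$. Since $G$ is $3$-connected, $Q'$ has at least two neighbours in $A(Q)\setminus\{v\}$. By (2), one of these is covered, and we take it to be $p(Q)$. There is then a path from $v$ to $p(Q)$ through $Q$ containing both $x$ and a vertex of $Q'$.

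Finally, if $Q$ has been chosen only by strong vertices, we let $p(Q)$ be any covered attachment of $Q$.
\end{proof}

The components chosen in Claim~\ref{attach} are not hit, since each has an uncovered attachment. We extend $p$ as follows. For each hit component $Q$, let $p(Q)$ be an attachment of $Q$ in $T$. For each covered vertex $v\notin T$, let $p(v)$ be a hit component adjacent to $v$.

Let $W$ be the set of components on which $p$ is now defined, each regarded as a single vertex. Let $R$ be the graph on $V(C)\cup W$ in which every $a\notin T$ is joined to $p(a)$. Iterating $p$ from any vertex leads to $T$ in at most four steps, so $R$ is a forest with exactly one vertex of $T$ in each tree. Put $H=C\cup R$ and $U=V(C)\setminus T$. Then $U$ is nonempty,
\[
|E(H)|=|C|+|V(H)|-|T|=|V(H)|+|U|,
\]
and $C$ is $U$-good. By Lemma~\ref{forest}, $H$ has a $U$-good cycle $D\ne C$.

Let $L=V(C)\setminus V(D)$ and $W'=W\cap V(D)$. Then $L\subset T$, and $W'\neq\emptyset$ because $D\ne C$.

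\begin{claim}\label{tie}
The set $L$ is nonempty, the edges of $C$ missing from $D$ are exactly those incident with $L$, and every component in $W'$ is hit.
\end{claim}
\begin{proof}
We have $|D|=|C|-|L|+|W'|$. No two vertices of $W$ are adjacent, so exactly $2|W'|$ edges of $D$ lie outside $C$. Hence $D$ misses exactly $|L|+|W'|$ edges of $C$. As $L$ is independent, the missing edges include $2|L|$ edges incident with $L$, and therefore $|W'|\ge|L|$.

Replacing each $Q\in W'$ by a path through $Q$ turns $D$ into a cycle of $G$ of length at least $|D|\ge|C|$. Since $C$ is longest, equality holds throughout. Thus $|L|=|W'|>0$, and no other edges of $C$ are missing. Moreover, no $Q\in W'$ can be replaced by a path with two or more inner vertices, so $Q$ is not one of the components from Claim~\ref{attach}.
\end{proof}

Let $Q\in W'$. By Claim~\ref{tie}, $Q$ is hit, so $p(Q)\in T$. Suppose that $p(Q)\notin L$. As $T$ is independent, $p(Q)$ has no neighbour in $L$ along $C$, so both of its edges in $C$ lie on $D$. The edge between $Q$ and $p(Q)$ then belongs to $H-E(D)$ and joins two vertices of $V(D)\setminus U$. This is impossible, because $D$ is $U$-good. Hence every component in $W'$ has an attachment in $L$.

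Each vertex of $N_C(L)$ lies on $D$ and has lost an edge of $C$, so it is joined by $D$ to a component in $W'$. The nonempty independent set $L$ now contradicts Lemma~\ref{closed}.
\end{proof}

With Lemma~\ref{key} in hand, it remains only to find suitable triples.

\begin{proof}[Proof of Theorem~\ref{isolated}]
Suppose that $C$ is chordless. By Hall's theorem, we may choose three neighbours of each trivial component so that the resulting triples are pairwise disjoint. This family serves every vertex adjacent to a trivial component, and so serves every vertex of its own triples. A bare vertex has at least two neighbours off $C$, at most one of which lies in a nontrivial component, so it is served too. This contradicts Lemma~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $C$ is a chordless longest cycle, and let $\Delta$ be the maximum degree of $G$. We group vertices of $C$ into \emph{parts} greedily. At each step, \emph{select} a trivial component with as many ungrouped neighbours as possible, and make these neighbours a new part; stop when every trivial component has at most two ungrouped neighbours. The sizes of the parts are at least $3$ and do not increase during this process. Let $Y$ be the set of vertices of $C$ left ungrouped, and for $u\in V(C)\setminus Y$, let $s(u)$ be the size of the part containing $u$.

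Fix a trivial component $w$ and an integer $i\ge4$. Once all the parts of size at least $i$ have been formed, $w$ has at most $i-1$ ungrouped neighbours. So at least $\delta-i+1$ neighbours of $w$ lie in parts of size at least $i$. Writing $1-3/s=\sum_{i=4}^{s}\bigl(\frac{3}{i-1}-\frac3i\bigr)$, we obtain
\begin{equation}\label{supply}
\sum_{u\in A(w)\setminus Y}\Bigl(1-\frac{3}{s(u)}\Bigr)
\ge\sum_{i=4}^{\delta}\Bigl(\frac{3}{i-1}-\frac3i\Bigr)(\delta-i+1)
=\sum_{s=4}^{\delta}\Bigl(1-\frac3s\Bigr)\ge\frac{2\delta}{5}.
\end{equation}
For the last inequality, note that the final sum exceeds $4.44$ when $\delta=11$, and that each further term is at least $3/4$.

We wish to choose three vertices from each part and, for each bare $v\in Y$, two vertices from $B(v)\setminus Y$, with all the chosen vertices distinct. By Hall's theorem, it suffices to meet these demands fractionally, with each grouped vertex supplying a total of at most $1$.

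A grouped vertex $u$ gives $3/s(u)$ to its own part, so each part receives $3$. One of the at most $\Delta-2$ neighbours of $u$ off $C$ is a selected component. Hence $u$ can also afford to give $(1-3/s(u))/(\Delta-3)$ to each unselected trivial component adjacent to it. Each such component has at most two neighbours in $Y$, and passes half of every contribution on to each of them.

A bare vertex $v\in Y$ is adjacent to at least $\delta-3$ trivial components, none of which is selected. By~\eqref{supply}, it receives at least
\[
\frac{\delta-3}{2(\Delta-3)}\cdot\frac{2\delta}{5}=\frac{\delta(\delta-3)}{5(\Delta-3)},
\]
all of it from vertices of $B(v)\setminus Y$. This quantity is at least $2$, because
\[
\delta(\delta-3)-10(\Delta-3)\ge\frac{\delta^2}{11}-3\delta+30>0,
\]
the quadratic having negative discriminant. The required choice therefore exists.

Let $\TT$ consist of the triple chosen from each part and, for each bare $v\in Y$, the triple formed by $v$ and its two chosen vertices. These triples are pairwise disjoint. If $u$ is grouped, then $B(u)$ contains the part of $u$, so $u$ is served. Each bare $v\in Y$ is served by its own triple. Thus $\TT$ serves every bare vertex and every vertex of its triples, contradicting Lemma~\ref{key}.
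\end{proof}

\section{Conclusion}\label{s:conc}
The bounds on the degrees in Theorem~\ref{main} are used only to find the triples, and we have not optimised the constant $11$. The most immediate question is whether the gap between our theorem and Thomassen's can be closed.

\begin{problem}
Does every longest cycle in a $3$-connected $d$-regular graph have a chord when $4\le d\le 10$?
\end{problem}

For general graphs, Theorem~\ref{isolated} points to the following case of Conjecture~\ref{chord}.

\begin{problem}
Let $C$ be a longest cycle in a $4$-connected graph $G$, and suppose that $G-V(C)$ has no edges. Must $C$ have a chord?
\end{problem}

Lemma~\ref{forest} applies here as well. The difficulty is that a bare vertex left uncovered may be used by a second cycle at no profit, and our argument has no way of ruling out such a cycle.

Finally, the proof of Lemma~\ref{key} uses the vertices gained off the cycle to pay for the vertices lost on it. No such payment is available in Sheehan's conjecture, which is known in all degrees from $17$ onwards by work of Liu, Liu and Ning~\cite{lln}. It would be interesting to know whether Lemma~\ref{forest} can be used in that setting.

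\end{document}
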